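\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Lieb--Thirring constant for the Landau Hamiltonian]{On the constant in the Lieb--Thirring inequality\\ for the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Olofsson bounded the sum of the negative eigenvalues of a planar Schr\"odinger operator with a homogeneous magnetic field by three times its semi-classical approximation in terms of Landau levels. We lower the factor from $3$ to $5/3$, and we show that it cannot be lowered to $1.34$. In particular, the optimal constant is strictly larger than its non-magnetic counterpart. We also obtain bounds for non-constant fields and in three dimensions.
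\end{abstract}

\maketitle

\section{Introduction and main results}

The inequality of Lieb and Thirring \cite{LiTh} compares the sum of the negative eigenvalues of a Schr\"odinger operator with its semi-classical approximation. We study a version in which this approximation resolves the Landau levels of a constant magnetic field. For $B>0$ let
$$
H_B=\left(-i\partial_1+\tfrac B2x_2\right)^2+\left(-i\partial_2-\tfrac B2x_1\right)^2
\qquad\text{in } L^2(\R^2)\,.
$$
The spectrum of $H_B$ consists of the levels $(2m+1)B$, $m\in\N_0$, each of which holds $B/(2\pi)$ states per unit area. The inequality in question is
\begin{equation}\label{eq:main}
\Tr\left(H_B+V\right)_-\leq\rho_2\,\frac B{2\pi}\sum_{m=0}^\infty\int_{\R^2}\left((2m+1)B+V(x)\right)_-dx\,.
\end{equation}
Throughout, $V$ is real, locally integrable and such that the right side is finite. Then $(B+V)_-\in L^1\cap L^2$, and $H_B+V$ is defined by its quadratic form.

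Bounds of this kind, with a different right side, were introduced by Lieb, Solovej and Yngvason \cite{LiSoYn}. Frank and Olofsson \cite{FrOl} proved \eqref{eq:main} with $\rho_2=3$ and asked for the optimal constant. They showed that $\rho_2=1$ is admissible for harmonic oscillators. The same is true for potentials that are constant on a set of finite measure and $+\infty$ elsewhere \cite{FrLoWe}; see also \cite{ErLoVo}.

To our knowledge the value $3$ has not been improved since. Without a magnetic field, on the other hand, the factor in front of the semi-classical term has come down from $\pi/\sqrt3$ \cite{EdFo,DLL} to $1.456$ \cite{FHJN}, to $1.447$ \cite{CoRi} and, very recently, to $2/\sqrt3\approx1.155$ by Read and Schulz \cite{ReSc}. These bounds rest on lifting a one-dimensional inequality. In a magnetic field this procedure produces a multiple of $\int V_-^2\,dx$. That quantity does not control the right side of \eqref{eq:main} from below, since the latter vanishes whenever $V\geq-B$. Our main result is the following.

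\begin{theorem}\label{main}
Inequality \eqref{eq:main} holds with $\rho_2=5/3$ for all $B>0$ and all $V$.
\end{theorem}

As $B\to0$, the right side of \eqref{eq:main} turns into the usual phase space integral. One might therefore hope that the optimal $\rho_2$ coincides with the non-magnetic constant, or at least that $\rho_2=2/\sqrt3$ is admissible. Both statements are false.

\begin{theorem}\label{lower}
Let $B>0$, and let $V(x)=-3B$ if $B|x|^2/2<0.28$ and $V(x)=-B$ otherwise. Then \eqref{eq:main} fails with $\rho_2=1.34$.
\end{theorem}

Thus the optimal constant satisfies
$$
1.34<\rho_2^{\rm opt}\leq 5/3\,.
$$
We do not determine its value, but the constant in Theorem \ref{main} exceeds it by less than $25\%$.

The proof of Theorem \ref{main} has two steps. In the first we bound $-(H_B+V)$ from above by an operator of the form $T^*T-S^*S$ with $T$ Hilbert--Schmidt. Discarding $S^*S$ amounts to the method of Rumin \cite{Ru}, which was used in \cite{FrOl}, in the refined form due to Frank, Hundertmark, Jex and Nam \cite{FHJN}; see also \cite{HKRV,CoRi}. This is good enough where $V$ is deep, but not where $V$ reaches only the first few Landau levels. The second step, which we believe to be new, recovers a part of $S^*S$. It lowers the bound at the price of an integral over pairs of points. Using the explicit kernels of the Landau projections, we arrange that this pair interaction is negative, up to a small error which can be absorbed.

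\subsection*{Strong and non-constant fields}

The first step alone has two consequences that are not contained in Theorem \ref{main}. One is a bound in which the lowest Landau level has exactly its semi-classical weight.

\begin{proposition}\label{strong}
For all $B>0$ and all $V$,
$$
\Tr\left(H_B+V\right)_-\leq\frac B{2\pi}\int_{\R^2}\left(B+V\right)_-dx+\frac1{4\pi}\int_{\R^2}\left(B+V\right)_-^2dx\,.
$$
The constant in front of the first integral cannot be decreased, whatever the constant in front of the second.
\end{proposition}

The other is that the field need not be homogeneous.

\begin{proposition}\label{variable}
Let $A\in C^\infty(\R^2,\R^2)$ satisfy $\curl A\geq B>0$. Then \eqref{eq:main} holds with $\rho_2=1.9$ when $H_B$ is replaced by $(-i\nabla-A)^2$.
\end{proposition}

\subsection*{Moments of eigenvalues}

Applying Theorem \ref{main} to $V+\mu$ and integrating against $\mu^{\sigma-2}\,d\mu$, as in \cite{AiLi}, we obtain for every $\sigma\geq1$
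\begin{equation}\label{eq:moments}
\Tr\left(H_B+V\right)_-^\sigma\leq\frac53\,\frac B{2\pi}\sum_{m=0}^\infty\int_{\R^2}\left((2m+1)B+V(x)\right)_-^\sigma dx\,.
\end{equation}

\subsection*{Three dimensions}

Let $\hat H_B=H_B-\partial_3^2$ in $L^2(\R^3)$. As in \cite{FrOl}, the lifting argument of \cite{LaWe} transfers our bound to this operator.

\begin{corollary}\label{threed}
For all $B>0$ and all $V$ on $\R^3$,
$$
\Tr\big(\hat H_B+V\big)_-\leq\rho_3\,\frac B{(2\pi)^2}\sum_{m=0}^\infty\iint_{\R^3\times\R}\left((2m+1)B+p^2+V(x)\right)_-dx\,dp
$$
with $\rho_3=10/(3\sqrt3)\approx1.92$.
\end{corollary}

The constant in \cite{FrOl} is $\sqrt3\,\pi\approx5.44$, and combining \cite{FrOl} with \cite{ReSc} gives $2\sqrt3\approx3.46$.

\begin{proof}
By \cite[Section 2]{ReSc}, if $W(s)$ is a measurable family of non-negative compact operators on a separable Hilbert space, then
$$
\Tr\Big(-\frac{d^2}{ds^2}-W\Big)_-\leq\frac4{3\sqrt3\,\pi}\int_\R\Tr W(s)^{3/2}\,ds\,.
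$$
We take $W(x_3)=(H_B+V(\cdot,x_3))_-$ and note that $\hat H_B+V\geq-\partial_3^2-W$. It remains to use \eqref{eq:moments} with $\sigma=3/2$ and the identity $\frac2{3\pi}E_-^{3/2}=\frac1{2\pi}\int_\R(p^2+E)_-\,dp$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A kinetic energy inequality}\label{sec:kin}

The semi-classical kinetic energy density of fermions in the field $B$ is
$$
j(\varrho)=B\varrho+2B\sum_{k=1}^\infty\Big(\varrho-\frac{kB}{2\pi}\Big)_+\,.
$$
As in \cite{FrOl}, we derive the eigenvalue bound from its dual form.

\begin{theorem}\label{kinetic}
Let $0\leq\gamma\leq1$ be a trace class operator on $L^2(\R^2)$ with finite kinetic energy and with density $\varrho_\gamma$. Then
$$
\Tr H_B\gamma\geq\frac53\int_{\R^2}j\Big(\frac35\,\varrho_\gamma(x)\Big)\,dx\,.
$$
\end{theorem}

By a dilation we may assume, for the rest of the paper, that $B=2\pi$. We put
$$
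h=\frac{H_B-B}{2B}\,,\qquad w=-\frac{V+B}{2B}\,,\qquad\Phi(v)=\sum_{m=0}^\infty(v-m)_+\,.
$$
Then $h$ has spectrum $\N_0$, and \eqref{eq:main} reads
\begin{equation}\label{eq:scaled}
\Tr(h-w)_-\leq\rho_2\int_{\R^2}\Phi(w)\,dx\,.
\end{equation}
Note that $\Phi(k)=k(k+1)/2$ for $k\in\N_0$.

We call $w$ a \emph{step potential} if it is non-negative, takes finitely many values and vanishes outside a set of finite measure. We then write $\Omega_v=\{w=v\}$, and $\chi_v$ for the characteristic function of this set. Sums over $v$ run over the positive values of $w$. Both theorems will follow from the next statement.

\begin{proposition}\label{key}
For every integer-valued step potential $w$ there is an operator $K\geq0$ such that $w-h\leq K$ in the sense of quadratic forms and
$$
\Tr K\leq\frac53\int_{\R^2}\Phi(w)\,dx\,.
$$
\end{proposition}

\subsection{Completing the square}

In this subsection $h$ may be any non-negative self-adjoint operator in $L^2(\R^2)$. Let $w$ be a step potential and $\cK=L^2(0,\infty)$. We fix the following real-valued elements of $\cK$:
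\begin{itemize}
\item for each $a$ in the spectrum of $h$, a function $\xi_a$ with $\|\xi_a\|^2=a$, such that $\xi_a(s)$ is a Borel function of $(a,s)$;
\item for each positive value $v$ of $w$, a function $\eta_v$ with $\theta_v:=v\|\eta_v\|^2<1$;
\item a unit vector $e$.
\end{itemize}
With these we define
$$
C_v=\frac v{1-\theta_v}\,,\qquad g_v(a)=\sqrt{C_v}\,\big(1-\langle\eta_v,\xi_a\rangle\big)\,,
$$
$$
\kappa(a)=\langle e,\xi_a\rangle\,,\qquad\zeta_v=v\langle e,\eta_v\rangle\,,
$$
and, on the form domain of $h$, the operators
$$
T=\sum_v\chi_v\,g_v(h)\,,\qquad S=\kappa(h)-\sum_v\zeta_v\chi_v\,.
$$

\begin{lemma}\label{square}
For every $u$ in the form domain of $h$,
$$
\langle u,(w-h)u\rangle\leq\|Tu\|^2-\|Su\|^2\,.
$$
\end{lemma}

\begin{proof}
Let $Z(x,s)=(\xi_h(s)u)(x)$, where $\xi_h(s)$ is the function $a\mapsto\xi_a(s)$ applied to $h$. We regard $Z(x)=Z(x,\cdot)$ as an element of $\cK$. By the spectral theorem and Fubini's theorem,
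$$
\int_{\R^2}\|Z(x)\|^2\,dx=\langle u,hu\rangle\,,
$$
and for real $\eta\in\cK$ the function $x\mapsto\langle\eta,Z(x)\rangle$ is the result of applying $\langle\eta,\xi_h\rangle$ to $u$.

Let $x\in\Omega_v$ with $v>0$, and abbreviate $z=u(x)$, $Z=Z(x)$. Expanding the squares one finds
$$
v|z|^2-\|Z\|^2=C_v\big|z-\langle\eta_v,Z\rangle\big|^2-\|Z-vz\eta_v\|^2-C_v\big|\langle\eta_v,Z-vz\eta_v\rangle\big|^2\,.
$$
The first term on the right side is $|Tu(x)|^2$. Moreover,
$$
\|Z-vz\eta_v\|\geq|\langle e,Z-vz\eta_v\rangle|=|Su(x)|\,.
$$
Hence $w(x)|u(x)|^2-\|Z(x)\|^2\leq|Tu(x)|^2-|Su(x)|^2$. This also holds where $w(x)=0$, because there $Tu(x)=0$ and $Su(x)=\langle e,Z(x)\rangle$. Integration over $x$ proves the lemma.
\end{proof}

The following choice makes $g_v(h)$ a multiple of the heat semigroup. For $a\geq0$ and $t>0$ let
$$
\xi_a^0(s)=\sqrt{5/7}\,\min\big\{1,(a/s)^{7/4}\big\}\,,\qquad\eta^t(s)=\frac t{\sqrt{35}}\,(3+4ts)\,e^{-ts}\,.
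$$

\begin{lemma}\label{heat}
With $\beta=29/70$ one has
$$
\|\xi_a^0\|^2=a\,,\qquad\|\eta^t\|^2=\beta t\,,\qquad\langle\eta^t,\xi_a^0\rangle=1-e^{-ta}\,.
$$
\end{lemma}

\begin{proof}
The two norms are computed directly. The function $\ell(s)=\frac t7(3+4ts)e^{-ts}$ satisfies
$$
\ell(s)=-\frac d{ds}\Big(\big(1+\tfrac47ts\big)e^{-ts}\Big)\,,\qquad s^{-7/4}\ell(s)=-\frac d{ds}\Big(\tfrac47\,t\,s^{-3/4}e^{-ts}\Big)\,.
$$
Therefore $\langle\eta^t,\xi_a^0\rangle=\int_0^a\ell\,ds+a^{7/4}\int_a^\infty s^{-7/4}\ell\,ds=1-e^{-ta}$.
\end{proof}

We record for later use that $\coth t\leq1/t+t/3$, that is,
\begin{equation}\label{eq:coth}
\frac1{1-e^{-2t}}\leq\frac1{2t}+\frac12+\frac t6\qquad\text{for }t>0\,.
\end{equation}

\subsection{A bound with a pair interaction}

We return to the Landau Hamiltonian. Let $P_m$ be the projection onto $\ker(h-m)$, and let $L_m$ be the Laguerre polynomials, so that $L_0=1$ and $L_1(r)=1-r$. Recall that
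$$
P_m(x,y)=e^{i\phi(x,y)}\,e^{-r/2}L_m(r)\,,\qquad r=\pi|x-y|^2\,,
$$
where the phase $\phi$ is real, antisymmetric and independent of $m$. Thus, for real $f\in\ell^2(\N_0)$, the operator $f(h)$ has the kernel
$$
e^{i\phi(x,y)}\,e^{-r/2}\,\widehat f(r)\,,\qquad\widehat f=\sum_{m=0}^\infty f(m)L_m\,.
$$
Integrating a function of $r$ over $y\in\R^2$ is the same as integrating it over $r>0$, and $\int_0^\infty\widehat f(r)^2e^{-r}dr=\sum_mf(m)^2$. We shall also use the generating function
\begin{equation}\label{eq:laguerre}
\sum_{m=0}^\infty q^mL_m(r)=\frac1{1-q}\exp\Big(-\frac{qr}{1-q}\Big)\,,\qquad0<q<1\,.
\end{equation}

Let $w$ be an integer-valued step potential. In the setting of Lemma \ref{square} we take $e=\xi_1$, and we assume that $\kappa$ is bounded and that $g_k\in\ell^2(\N_0)$ for all $k\geq1$. Given real numbers $c_k$, we define
\begin{align*}
\cE_k&=\sum_{m=0}^\infty g_k(m)^2-2c_kg_k(1)+c_k^2\,,\qquad p_k(r)=\widehat{g_k}(r)+c_k(r-1)\,,\\
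I_{kl}(r)&=c_k\zeta_l(1+r)\big(c_k\zeta_l(1+r)-2p_k(r)\big)+c_kc_l\,(5-r)\,\widehat{g_kg_l}(r)\,.
\end{align*}

\begin{lemma}\label{pair}
There is an operator $K\geq0$ with $w-h\leq K$ and
$$
\Tr K=\sum_{k\geq1}\cE_k\,|\Omega_k|+\sum_{k,l\geq1}\iint_{\Omega_k\times\Omega_l}I_{kl}(r)\,e^{-r}\,dx\,dy\,.
$$
\end{lemma}

\begin{proof}
The operators $T$ and $S$ are bounded. For any bounded operator $Y$ we have $\|Su\|^2\geq2\re\langle YTu,Su\rangle-\|YTu\|^2$, and consequently
$$
\|Tu\|^2-\|Su\|^2\leq\|(T-Y^*S)u\|^2+\|YTu\|^2\,.
$$
By Lemma \ref{square} we may take $K=(T-Y^*S)^*(T-Y^*S)+(YT)^*YT$. Our choice is
$$
Y=(P_1-2P_0)\sum_{k\geq1}c_k\chi_k\,.
$$
Since $\kappa(0)=0$ and $\kappa(1)=1$,
$$
T-Y^*S=\sum_{k\geq1}\chi_k\big(g_k(h)-c_kP_1\big)+\sum_{k,l\geq1}c_k\zeta_l\,\chi_k(P_1-2P_0)\chi_l\,.
$$
Put $\zeta_0=0$ and note that $L_1-2L_0=-(1+r)$. The kernel of $T-Y^*S$ vanishes for $x\in\Omega_0$. For $x\in\Omega_k$, $k\geq1$, and $y\in\Omega_l$, $l\geq0$, it equals
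$$
e^{i\phi(x,y)}\,e^{-r/2}\big(p_k(r)-c_k\zeta_l(1+r)\big)\,.
$$
We square its modulus and integrate. Since $\int_0^\infty p_k^2e^{-r}dr=\cE_k$, this gives the first sum in the lemma and the first term in $I_{kl}$. Furthermore,
$$
Y^*Y=\sum_{k,l\geq1}c_kc_l\,\chi_k(4P_0+P_1)\chi_l\,,\qquad TT^*=\sum_{k,l\geq1}\chi_l\,(g_kg_l)(h)\,\chi_k\,,
$$
and $4L_0+L_1=5-r$. The phases cancel in $\Tr(Y^*Y\,TT^*)$, and we obtain the second term in $I_{kl}$.
\end{proof}

\subsection{Choice of the parameters}

We take
$$
\xi_m=\xi_m^0\quad\text{for }m\neq1\,,\qquad\xi_1=\xi_3^0/\sqrt3\,,\qquad\eta_k=\eta^{t_k}\,,
$$
where
\begin{gather*}
t_1=\ln2\,,\qquad t_2=\ln\tfrac32\,,\qquad t_k=\frac1{\beta(2k+1)}\quad\text{for }k\geq3\,,\\
c_1=0.21\,,\qquad c_2=0.08\,,\qquad c_k=0\quad\text{for }k\geq3\,.
\end{gather*}
The function $\kappa$ is bounded, since $\xi_1$ is integrable and $0\leq\xi_m\leq1$. With $q_k=e^{-t_k}$, Lemma~\ref{heat} gives $\theta_k=\beta kt_k<1$ and
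\begin{equation}\label{eq:g}
\begin{gathered}
C_k=\frac k{1-\beta kt_k}\,,\qquad\zeta_k=\frac{k\,(1-q_k^3)}{\sqrt3}\,,\\
g_k(m)=\sqrt{C_k}\;q_k^m\quad\text{for }m\neq1\,,\qquad g_k(1)=\sqrt{C_k}\,\Big(1-\frac{\zeta_k}k\Big)\,.
\end{gathered}
\end{equation}
In particular, $C_k=k(2k+1)/(k+1)$ for $k\geq3$, and
\begin{align*}
C_1&=1.40284\ldots,&\zeta_1&=0.50518\ldots,&g_1(1)&=0.58607\ldots,\\
C_2&=3.01185\ldots,&\zeta_2&=0.81256\ldots,&g_2(1)&=1.03037\ldots.
\end{align*}

\begin{lemma}\label{onebody}
One has $\cE_k\leq\frac53\Phi(k)$ for $k=1,2,3$, and $\cE_k\leq\frac53\Phi(k)-0.025\,k$ for $k\geq4$.
\end{lemma}

\begin{proof}
By \eqref{eq:g},
$$
\sum_{m=0}^\infty g_k(m)^2=C_k\Big(\frac1{1-e^{-2t_k}}-\Delta(t_k)\Big)\,,\qquad\Delta(t)=e^{-2t}-\Big(1-\frac{1-e^{-3t}}{\sqrt3}\Big)^2\,.
$$
For $k=1,2,3$ this equals $1.8632\ldots$, $5.1444\ldots$ and $9.972\ldots$, respectively. Hence $\cE_1<1.662$, $\cE_2<4.99$ and $\cE_3<9.98$. These numbers are less than $5/3$, $5$ and $10$.

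Now let $k\geq4$ and $t=t_k\leq t_4=70/261$. Since $2k+1=1/(\beta t)$,
$$
\frac53\,\Phi(k)=C_k\,\frac56\,\frac{(k+1)^2}{2k+1}=C_k\Big(\frac{175}{348\,t}+\frac5{12}+\frac{29\,t}{336}\Big)\,.
$$
Together with \eqref{eq:coth} this yields
\begin{equation}\label{eq:slack}
\frac53\,\Phi(k)-\cE_k\geq C_k\Big(D(t)+\frac1{348\,t}-\frac1{12}\Big)\,,\qquad D(t)=\Delta(t)-\frac{9t}{112}\,.
\end{equation}
The function $D$ is concave on $[0,t_4]$. Indeed, on this interval $q=e^{-t}>3/4$, and
$$
D''(t)=q^2\big(4-6(\sqrt3-1)\,q-12q^4\big)<0\,.
$$
Moreover, $D(0)=0$, $D(0.1)>0.0875$ and $D(t_4)>0.099$. For $t\leq0.1$ it follows that
$$
D(t)+\frac1{348\,t}\geq0.875\,t+\frac1{348\,t}\geq2\sqrt{\frac{0.875}{348}}>0.1\,,
$$
and for $0.1\leq t\leq t_4$ that
$$
D(t)+\frac1{348\,t}\geq0.0875+\frac1{348\,t_4}>0.098\,.
$$
Thus the bracket in \eqref{eq:slack} exceeds $0.014$. Since $C_k\geq1.8\,k$, the claim follows.
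\end{proof}

\begin{lemma}\label{twobody}
For all $r\geq0$, the functions $I_{11}$, $I_{22}$, $I_{12}+I_{21}$, $I_{13}$ and $I_{23}$ are non-positive, and
$$
I_{kl}(r)\leq0.004\,l\,(1+r)^2\qquad\text{for }k\in\{1,2\},\ l\geq4\,.
$$
\end{lemma}

\begin{proof}
From \eqref{eq:laguerre} and \eqref{eq:g} we obtain
\begin{align*}
p_1&=(2.3688\ldots)\,e^{-r}+(0.2161\ldots)(r-1)\,,\\
p_2&=(5.2064\ldots)\,e^{-2r}+(0.2066\ldots)(r-1)\,,\\
\widehat{g_1g_1}&=(1.8704\ldots)\,e^{-r/3}+(0.0072\ldots)(r-1)\,,\\
\widehat{g_1g_2}&=(3.0832\ldots)\,e^{-r/2}+(0.0812\ldots)(r-1)\,,\\
\widehat{g_2g_2}&=(5.4213\ldots)\,e^{-4r/5}+(0.2769\ldots)(r-1)\,.
\end{align*}
In particular,
\begin{equation}\label{eq:p}
2p_1\geq4.73\,e^{-r}+0.432\,r-0.433\,,\qquad2p_2\geq10.41\,e^{-2r}+0.413\,r-0.414\,.
\end{equation}
Let $\omega(r)=(5-r)/(1+r)$. For all $r\geq0$,
$$
\omega(r)\leq5e^{-2r/3}\,,\qquad\omega(r)(r-1)\leq8-4\sqrt3<1.08\,.
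$$
The first bound holds because $\omega'/\omega=-6/((5-r)(1+r))\leq-2/3$ on $[0,5)$. The second holds because $\omega(r)(r-1)=8-(1+r)-12/(1+r)$. Using also $e^{-4r/3}\leq2e^{-2r}+1/27$, which is the arithmetic-geometric mean inequality, we find
\begin{equation}\label{eq:gg}
\begin{gathered}
\omega\,\widehat{g_1g_1}\leq9.36\,e^{-r}+0.008\,,\qquad\omega\,\widehat{g_1g_2}\leq15.42\,e^{-r}+0.09\,,\\
\omega\,\widehat{g_2g_2}\leq54.22\,e^{-2r}+1.31\,.
\end{gathered}
\end{equation}
Next, we have
\begin{gather*}
c_1\zeta_1<0.107\,,\qquad c_1\zeta_2<0.171\,,\qquad c_2\zeta_2<0.066\,,\\
c_1/\zeta_1<0.416\,,\qquad c_2/\zeta_2<0.0985\,.
\end{gather*}
By \eqref{eq:p} and \eqref{eq:gg}, each of the five functions in the following table is therefore bounded from below by $\alpha e^{-\nu r}+br-d$, with the constants shown.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
&\alpha&\nu&b&d&M\\\hline
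F_1=2p_1-1.2\,c_1(1+r)&4.73&1&0.180&0.685&>0.76\\
F_2=2p_2-1.2\,c_2(1+r)&10.41&2&0.317&0.510&>0.82\\
F_3=2p_1-c_1\zeta_1(1+r)-\frac{c_1}{\zeta_1}\,\omega\,\widehat{g_1g_1}&0.83&1&0.325&0.544&>0.62\\
F_4=2p_1-c_1\zeta_2(1+r)-\frac{2c_2}{\zeta_2}\,\omega\,\widehat{g_1g_2}&1.69&1&0.261&0.622&>0.74\\
F_5=2p_2-c_2\zeta_2(1+r)-\frac{c_2}{\zeta_2}\,\omega\,\widehat{g_2g_2}&5.06&2&0.347&0.610&>0.75
\end{array}
$$
Here $M=\frac b\nu\big(1+\ln\frac{\nu\alpha}b\big)$ is the minimum of $\alpha e^{-\nu r}+br$ over $r\in\R$. Since $M>d$ in every row, $F_1,\ldots,F_5$ are positive. Consequently,
$$
I_{11}=-c_1\zeta_1(1+r)F_3\leq0\,,\qquad I_{22}=-c_2\zeta_2(1+r)F_5\leq0\,,
$$
and, since $\zeta_1<1.2$,
$$
I_{12}+I_{21}\leq-c_1\zeta_2(1+r)F_4-c_2\zeta_1(1+r)F_2\leq0\,.
$$

Finally, let $k\in\{1,2\}$ and $l\geq3$. Then $c_l=0$, and the positivity of $F_k$ gives
$$
I_{kl}\leq c_k^2\,\zeta_l(\zeta_l-1.2)\,(1+r)^2\,.
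$$
By \eqref{eq:g} and the inequality $1-e^{-y}\leq2y/(2+y)$,
$$
0<\zeta_l\leq\frac{105\,l}{\sqrt3\,(29\,l+67)}\leq z_l:=\frac{2.1\,l}{l+2.3}\,.
$$
Since $z_3<1.2$, we obtain $I_{k3}\leq0$. For $l\geq4$ we have $z_l>1.2$, and so
$$
\zeta_l(\zeta_l-1.2)\leq z_l(z_l-1.2)=\frac l{2.3}\,(2.1-z_l)(z_l-1.2)\leq\frac{0.45^2}{2.3}\,l<0.089\,l\,.
$$
As $0.089\,c_k^2<0.004$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $K$ be as in Lemma \ref{pair}. We have $I_{kl}=0$ for $k\geq3$. The sets $\Omega_1$ and $\Omega_2$ are disjoint, and $r$ is symmetric in $x$ and $y$. Hence, by Lemma \ref{twobody}, the double sum in $\Tr K$ is at most
$$
\sum_{l\geq4}0.004\,l\,|\Omega_l|\int_0^\infty(1+r)^2e^{-r}\,dr=0.02\sum_{l\geq4}l\,|\Omega_l|\,.
$$
Lemma \ref{onebody} now gives $\Tr K\leq\frac53\sum_k\Phi(k)|\Omega_k|$.
\end{proof}

\subsection{Proof of Theorems \ref{kinetic} and \ref{main}}\label{sec:duality}

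Write $\rho=5/3$. Let $\gamma$ be as in Theorem \ref{kinetic}, and let $N\in\N$. Since $\varrho_\gamma$ is integrable, $w_N=\min\{N,\lfloor\varrho_\gamma/\rho\rfloor\}$ is an integer-valued step potential. By Proposition \ref{key}, $\Tr(w_N-h)\gamma\leq\Tr K\gamma\leq\Tr K$, and thus
$$
\Tr h\gamma\geq\int_{\R^2}\big(w_N\varrho_\gamma-\rho\,\Phi(w_N)\big)\,dx=\int_{\R^2}\sum_{k=1}^N(\varrho_\gamma-\rho k)_+\,dx\,.
$$
Letting $N\to\infty$ we obtain
\begin{equation}\label{eq:kin}
\Tr h\gamma\geq\int_{\R^2}\sum_{k=1}^\infty(\varrho_\gamma-\rho k)_+\,dx\,,
\end{equation}
which is Theorem \ref{kinetic}.

For $v\in\R$ let $s_k=\min\{1,(v-k+1)_+\}$, $k\geq1$. Then $\sum_ks_k=v_+$ and $\sum_kks_k=\Phi(v)$. Hence, for $\varrho\geq0$,
$$
v\varrho\leq\sum_{k=1}^\infty s_k(\varrho-\rho k)+\rho\,\Phi(v)\leq\sum_{k=1}^\infty(\varrho-\rho k)_++\rho\,\Phi(v)\,.
$$
Now let $w$ be arbitrary, and let $\gamma$ be a projection onto a finite-dimensional subspace of the form domain of $h-w$. The last inequality and \eqref{eq:kin} give $\Tr(w-h)\gamma\leq\rho\int\Phi(w)\,dx$. By the variational principle this proves \eqref{eq:scaled}, and therefore Theorem \ref{main}.
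\qed

\subsection{Proof of Propositions \ref{strong} and \ref{variable}}

In both proofs we use Lemma \ref{square} and discard the term $\|Su\|^2$, so that $K=T^*T$.

\begin{proof}[Proof of Proposition \ref{strong}]
In our units the claim is
$$
\Tr(h-w)_-\leq\int_{\R^2}(w_++w_+^2)\,dx\,.
$$
By the variational principle and monotone convergence it suffices to treat step potentials. Let $\xi_m$ be the characteristic function of $(0,m)$. For $v>0$ put $q=v/(v+1)$, and let $\eta_v=(1-q)q^i$ on $(i,i+1)$, $i\in\N_0$. Then $\langle\eta_v,\xi_m\rangle=1-q^m$ and $\|\eta_v\|^2=1/(2v+1)$. Therefore
$$
\sum_{m=0}^\infty g_v(m)^2=\frac{C_v}{1-q^2}=\frac{v(2v+1)}{v+1}\cdot\frac{(v+1)^2}{2v+1}=v+v^2\,,
$$
and $\Tr T^*T=\int(w+w^2)\,dx$. For the optimality statement, let $w\neq0$ be a step potential and let $\varepsilon\to0$ in $\Tr(h-\varepsilon w)_-\geq\varepsilon\Tr P_0wP_0=\varepsilon\int w\,dx$.
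\end{proof}

\begin{proof}[Proof of Proposition \ref{variable}]
Let $H=(-i\nabla-A)^2$ and $h=(H-B)/(2B)$. Then $h\geq0$, because $H\geq\curl A$. By a theorem of Loss and Thaller \cite{LoTh}, the assumption $\curl A\geq B$ implies that the integral kernel of $e^{-sH}$ is bounded by $B/(4\pi\sinh(Bs))$. In our units this gives $e^{-2th}(x,x)\leq(1-e^{-2t})^{-1}$.

Let $w$ be an integer-valued step potential. For $k\geq1$ put $n=2k+1$ and $t=1/(\beta n)$, and choose $\xi_a=\xi_a^0$ and $\eta_k=\eta^t$. Then $g_k(h)=\sqrt{C_k}\,e^{-th}$ with $C_k=kn/(k+1)$. By \eqref{eq:coth},
$$
\Tr\chi_k\,g_k(h)^2\chi_k\leq\frac{C_k\,|\Omega_k|}{1-e^{-2t}}\leq\frac{4\beta n^2+4n+4/(3\beta)}{(n+1)^2}\,\Phi(k)\,|\Omega_k|\,.
$$
The last fraction is less than $1.9$, since $0.24\,n^2-0.2\,n-1.32>0$ for $n\geq3$. Thus Proposition \ref{key} holds for this $h$ with $1.9$ in place of $5/3$. The argument of Subsection \ref{sec:duality} applies without change.
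\end{proof}

\section{Proof of Theorem \ref{lower}}

\subsection{Separation of variables}

We keep the units of Subsection \ref{sec:kin}, and we now write $r=\pi|x|^2$. For the potential in Theorem \ref{lower}, $w$ is the characteristic function of $\{r<R\}$ with $R=0.28$. Thus $\int\Phi(w)\,dx=R$.

For $l\in\N_0$ the function $u_l=(x_1+ix_2)^le^{-r/2}$ lies in the kernel of $h$. For $u=f(r)u_l$ with real $f$, an integration by parts gives
$$
\frac{\langle u,(w-h)u\rangle}{\|u\|^2}=Q_l[f]:=\frac{\int_0^Rf^2\,r^le^{-r}dr-\int_0^\infty(f')^2\,r^{l+1}e^{-r}dr}{\int_0^\infty f^2\,r^le^{-r}dr}\,.
$$
Functions with different $l$ are orthogonal. Hence, for any trial functions $f_l$,
\begin{equation}\label{eq:trial}
\Tr(h-w)_-\geq\sum_{l=0}^\infty Q_l[f_l]\,.
\end{equation}

\subsection{The trial functions}

For $l\geq2$ we take $f_l=1$. Since $\sum_{l\geq0}Q_l[1]=R$,
\begin{equation}\label{eq:l2}
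\sum_{l=2}^\infty Q_l[1]=R-2+(2+R)e^{-R}>0.0031\,.
\end{equation}

For $l=1$ we take $f_1=7-r/R$ on $[0,R]$ and $f_1=5+R/r$ on $[R,\infty)$. The three integrals in $Q_1[f_1]$ are elementary, apart from $\int_R^\infty r^{-1}e^{-r}dr=0.95730\ldots$. One finds
\begin{equation}\label{eq:l1}
Q_1[f_1]=\frac{1.3159\ldots-0.2123\ldots}{27.692\ldots}>0.0398\,.
\end{equation}

For $l=0$ we use solutions of Kummer's equation $rf''+(1-r)f'=af$, with $a=-2/3$ for $r<R$ and with $a=1/3$ for $r>R$. These are \cite[\S13.2]{DLMF}
\begin{align*}
f_-(r)&=M(-\tfrac23,1,r)=\sum_{k=0}^\infty\frac{(-2/3)_k}{k!^2}\,r^k=1-\frac{2r}3-\frac{r^2}{18}-\frac{2r^3}{243}-\cdots,\\
f_+(r)&=\Gamma(\tfrac13)\,U(\tfrac13,1,r)=\sum_{k=0}^\infty\frac{(1/3)_k}{k!^2}\,(d_k-\ln r)\,r^k\,,
\end{align*}
where $d_k=2\psi(k+1)-\psi(k+\frac13)$ and $\psi=\Gamma'/\Gamma$. Explicitly, with Euler's constant $\gamma_E$,
$$
d_0=\frac\pi{2\sqrt3}+\frac32\ln3-\gamma_E=1.97760\ldots,\qquad d_{k+1}=d_k+\frac2{k+1}-\frac3{3k+1}\,.
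$$
Let $f_0=f_-/f_-(R)$ on $[0,R]$ and $f_0=f_+/f_+(R)$ on $[R,\infty)$. Since $f_+$ and $f_+'$ decay like powers of $r$ at infinity, an integration by parts yields
$$
\Big(Q_0[f_0]-\frac13\Big)\int_0^\infty f_0^2\,e^{-r}dr=Re^{-R}\Big(\frac{f_+'(R)}{f_+(R)}-\frac{f_-'(R)}{f_-(R)}\Big)\,.
$$

The coefficients of $f_-$ with $k\geq1$ lie in $[-2/3,0)$. Keeping the terms with $k\leq3$ we therefore obtain
$$
0<f_-(R)<0.8088\,,\qquad-Rf_-'(R)>0.1959\,.
$$
Next, $d_k\geq d_1>0$ for all $k$, and $-\ln R>1$. Hence all terms in the series for $f_+(R)$ are positive, and all terms with $k\geq1$ in the series for $-Rf_+'(R)$ are negative. Keeping the terms with $k\leq4$ we obtain
$$
f_+(R)>3.4842\,,\qquad-Rf_+'(R)<0.8435\,.
$$
Thus
$$
-\frac{Rf_+'(R)}{f_+(R)}<0.2421<0.2422<-\frac{Rf_-'(R)}{f_-(R)}\,,
$$
which shows that $Q_0[f_0]>1/3$. Inserting this, \eqref{eq:l2} and \eqref{eq:l1} into \eqref{eq:trial}, we conclude that
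$$
\Tr(h-w)_->0.3762>1.34\,R=1.34\int_{\R^2}\Phi(w)\,dx\,.
$$
This proves Theorem \ref{lower}.
\qed

\end{document}
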